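\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage[hidelinks]{hyperref}

\begin{document}

\title{Fractional dark energy: phantom crossing as the transition to negative absolute temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fractional dark energy (FDE) is a gas whose particles gain energy as their momenta redshift. A phantom regime and a regime of negative absolute temperature (NAT) have been proposed for it separately, each with a constant equation of state parameter $w$, and the redshift of the transition to NAT was left free. We show from kinetic theory that the two regimes are consecutive stages of one evolution. For a thermalized gas with conserved particle number and any bounded, decreasing dispersion relation, the inverse temperature passes smoothly through zero exactly once. At that instant, and at no other, the dark energy crosses the phantom divide, from $w<-1$ to $w>-1$. The slope at the crossing obeys the optimal bound $dw/d\ln a>3/2$. For a nondegenerate gas we also find the optimal upper limit on the transition redshift in terms of the present value of $w$, and we show that Pauli blocking can evade it. The sound speed is real and finite throughout. When the gas is coupled to gravity in a constant mean curvature frame, linear perturbations pass through the crossing with a bound that is uniform in the wave number.
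\end{abstract}

\maketitle

\section{Introduction}

The late-time acceleration of the Universe \cite{SN} is usually attributed to a cosmological constant. Baryon acoustic oscillations measured by DESI, together with microwave background and supernova data, favor instead a dark energy (DE) that evolved from $w<-1$ to $w>-1$ at low redshift \cite{DESI}. A relativistic barotropic fluid or a single k-essence field cannot generically do this without singular or unstable perturbations \cite{nogo}, and a related obstruction has been found for shift-symmetric media \cite{obstruction}. The known ways out include several fields \cite{quintom}, kinetic braiding \cite{KGB}, Lorentz-violating fields \cite{Libanov}, and interactions or dissipation that imitate a phantom \cite{mirage}.

Negative pressure can also come from a gas whose particles have a group velocity opposite to their momentum. DeDeo showed that such a gas can go through a period with $w<-1$ after it decouples, and left its perturbations for later study \cite{DeDeo}. In Landim's fractional dark energy (FDE) model the gas is thermal and the kinetic energy is a negative power of the momentum \cite{FDE1}.

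The FDE spectrum has an upper cutoff, so the gas admits negative absolute temperatures (NAT), which are familiar from spin systems and cold atoms \cite{NAT}. Ref.~\cite{FDE2} studied two separate cases: a phantom gas with constant $w$ and nonzero chemical potential $\mu$, and a gas at NAT, for which it required $w=-1$ and $\mu=0$. The redshift of the transition to NAT was a free parameter, and the data allowed any value above one. In the earlier NAT cosmology of Vieira, Byrnes and Lewis \cite{VBL}, the pressure diverges at $\beta=1/T=0$, expansion drives the gas away from that point, and number conservation is set aside as problematic. There, as in other thermodynamic treatments \cite{GDS,Saridakis}, NAT go with $w<-1$. Ref.~\cite{Saridakis} associates the phantom divide with $T=0$.

Here we derive the passage through $\beta=0$ from the Boltzmann equation. We find that it is regular and unavoidable, and that it coincides with a crossing of the phantom divide in the direction favored by DESI. The phantom stage has $T>0$, the crossing has $T=\infty$, and the NAT stage has $w>-1$. We then obtain optimal bounds on the slope and the redshift of the crossing, which do not depend on the dispersion relation, and we control the linear perturbations on all scales. To our knowledge these results are new. They are analytic, and we make no fit to data.

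Section~\ref{sec:fde} defines the model and Sec.~\ref{sec:kin} gives its evolution equations. The transition to NAT is treated in Sec.~\ref{sec:nat} and the perturbations in Sec.~\ref{sec:pert}. Section~\ref{sec:con} contains our conclusions. We set $\hbar=c=k_B=1$ and write $M$ for the reduced Planck mass.

\section{Fractional dark energy}\label{sec:fde}

An FDE particle has energy $\epsilon\simeq Cp^{3w_f}$, with $w_f<0$, restricted to a band $m\le\epsilon\le\Lambda$ \cite{FDE1,FDE2}. We call the exponent $w_f$ to distinguish it from $w$, which will evolve. We implement the cutoff as
\begin{equation}\label{disp}
\epsilon(p)=C\,(p^3+p_0^3)^{w_f},\qquad 0\le p\le p_c ,
\end{equation}
with fixed edges $\Lambda=\epsilon(0)$ and $m=\epsilon(p_c)$. For spin multiplicity $g$, the number of states per unit volume with momentum below $p$ is
\begin{equation}
N=\frac{g\,p^3}{6\pi^2},
\end{equation}
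and we denote its values at $p_0$ and $p_c$ by $N_0$ and $N_c$. The density of states,
\begin{equation}
\Big|\frac{dN}{d\epsilon}\Big|=-\frac{g\,C^{-1/w_f}}{6\pi^2w_f}\,\epsilon^{1/w_f-1},
\end{equation}
is then exactly that of Ref.~\cite{FDE2}, and $N_c$ is the maximum number density used there.

Most of our results do not need the form (\ref{disp}). We assume only the following.
\begin{enumerate}
\item[(i)] $\epsilon(p)$ is continuously differentiable on $[0,p_c]$, with $m\ge0$ and $v\equiv d\epsilon/dp<0$ for $0<p\le p_c$.
\item[(ii)] From some initial time on, all the particles are in the band.
\item[(iii)] Collisions are fast compared with the expansion. They conserve number, energy and momentum, and they connect only states in the band.
\end{enumerate}
The restriction of equilibrium to the band is part of the definition of FDE in Refs.~\cite{FDE1,FDE2}. We adopt it and do not derive it from a field theory.

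Let $E=\epsilon-m$, regarded as a function of $N$, so that $E(N_c)=0$. A prime means $\partial/\partial N$, and integrals over $N$ run from $0$ to $N_c$. For an isotropic occupation number $f$ we have
\begin{equation}\label{moments}
n=\!\int\! f\,dN,\quad \rho=\!\int\! Ef\,dN,\quad P=\!\int\! NE'f\,dN .
\end{equation}
Since $NE'=pv/3$, $P$ is the usual momentum flux, and it is negative.

The total energy density of the gas is $mn+\rho$. The first term scales as $a^{-3}$ and cannot be told apart from cold dark matter in the expansion history \cite{Kunz}. We therefore identify $\rho$ as the DE density and define $w=P/\rho$. Section~\ref{sec:nat} includes a limit in which $mn$ is negligible, so the crossing found below does not rely on this subtraction. For a pure power law, $NE'=w_f\epsilon$ and $P=w_f(mn+\rho)$ for every $f$, whatever the chemical potential.

\section{Fractional dark energy in kinetic theory}\label{sec:kin}

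With $y=3\ln a$, the homogeneous Boltzmann equation is
\begin{equation}\label{boltz}
\partial_yf-Nf'=\mathcal C[f],\qquad f(y,N_c)=0 .
\end{equation}
The boundary condition says that the states which redshift into the band are empty. Integrating against $1$ and $E$ gives
\begin{equation}\label{cons}
\frac{dn}{dy}=-n,\qquad \frac{d\rho}{dy}=-(\rho+P).
\end{equation}
For fast collisions these equations close \cite{Levermore} on the Fermi-Dirac distribution with the same $n$ and $\rho$,
\begin{equation}\label{FD}
F=\frac1{e^{\eta+\beta E}+1},\qquad \eta=\beta(m-\mu).
\end{equation}
We use the variables $(\eta,\beta)$ because, unlike $(\mu,T)$, they are regular at infinite temperature.

The function $F$ does not obey the boundary condition, but this affects only a thin layer. To check this, take $\mathcal C=(F-f)/\tau$ and let $r=f-F$. Multiplying Eq.~(\ref{boltz}) by the sign of $r$ and integrating, we find for the $L^1$ norm
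\begin{equation}
\frac{d\|r\|}{dy}\le-\frac{\|r\|}{\tau}+N_c+\|\partial_yF-NF'\| .
\end{equation}
While $(\eta,\beta)$ stays in a compact set, Eq.~(\ref{cons}) bounds the last term independently of $\tau$. Hence $\|r\|$, and with it the error in $P$, is $O(\tau)$ after an initial transient. From now on we work in the limit $\tau\to0$ and set $f=F$.

With $W=f(1-f)$, Eq.~(\ref{cons}) becomes
\begin{align}
\int W\Big(\frac{d\eta}{dy}+E\frac{d\beta}{dy}\Big)dN&=n,\nonumber\\
\int WE\Big(\frac{d\eta}{dy}+E\frac{d\beta}{dy}\Big)dN&=\rho+P .\label{system}
\end{align}
The matrix of this system is the Gram matrix of $1$ and $E$ with the positive weight $W$. It is invertible, so Eq.~(\ref{system}) defines a smooth flow on the whole $(\eta,\beta)$ plane. In particular,
\begin{equation}\label{betadot}
\frac{d\beta}{dy}=\frac{\rho+P-\hat En}{\int W(E-\hat E)^2dN},\qquad
\hat E=\frac{\int WE\,dN}{\int W\,dN}>0 .
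\end{equation}

The entropy density is $s=\eta n+\beta\rho+\int\ell\,dN$, with $\ell=\ln(1+e^{-\eta-\beta E})$, and it obeys $ds=\eta\,dn+\beta\,d\rho$. An integration by parts gives
\begin{equation}\label{edge}
\int\ell\,dN=\beta P+N_c\ln(1+e^{-\eta}).
\end{equation}
Combining these relations with Eq.~(\ref{cons}), we obtain
\begin{equation}\label{entropy}
\frac{d(a^3s)}{dy}=a^3N_c\ln(1+e^{-\eta})>0 .
\end{equation}
However fast the collisions are, the expansion is irreversible, because the particles keep spreading into the new empty states.

This is where we depart from Refs.~\cite{VBL,FDE2}, which assume adiabatic evolution with the grand canonical pressure $\beta^{-1}\int\ell\,dN$. By Eq.~(\ref{edge}), that quantity differs from the momentum flux by an edge term, which is the origin of the divergence at $\beta=0$. In the Boltzmann equation the edge term does no work and appears instead as the finite entropy source (\ref{entropy}).

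Entropy production is in fact necessary for the transition. Let $\nu=n/N_c$ and $\sigma(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$. Concavity gives $s/n\le\sigma(\nu)/\nu$, with equality only at $\beta=0$, and it also shows that $\sigma(\nu)/\nu$ grows strictly as $\nu$ decreases. A state with $\beta=0$ therefore has more entropy per particle than any denser state. No adiabatic expansion with conserved particle number can reach it.

Equation~(\ref{entropy}) also shows that every solution exists for all later $y$. Suppose that $(\eta,\beta)$ escaped to infinity at a finite $y$. Since $E$ is strictly monotonic, along a subsequence $|\eta+\beta E|\to\infty$ for all but at most one value of $N$. Then $s=\int\sigma(f)\,dN\to0$, which contradicts the growth of $a^3s$.

\section{Negative absolute temperature and phantom crossing}\label{sec:nat}

\subsection{The transition}

The product $NE$ vanishes at both ends of the band, and $f'=\beta W|E'|$. Equation~(\ref{moments}) thus gives
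\begin{align}
\rho+P&=\int(NE)'f\,dN=-\int NEf'\,dN\nonumber\\
&=-\beta\int WNE\,|E'|\,dN .\label{key}
\end{align}
The last integral is positive, so
\begin{equation}\label{sign}
\operatorname{sgn}(1+w)=-\operatorname{sgn}\beta
\end{equation}
for every chemical potential and every dispersion relation in our class.

Let the gas start with $\beta=\beta_i>0$. As long as $\beta\ge0$, the numerator in Eq.~(\ref{betadot}) is at most $-\hat En$. Because $0\le E\le\Lambda-m$ and $W\le f$, the denominator is at most $\int WE^2dN\le(\Lambda-m)\hat En$. Therefore
\begin{equation}\label{rate}
\frac{d\beta}{dy}\le-\frac1{\Lambda-m}\qquad\text{for }\beta\ge0 .
\end{equation}
It follows that $\beta$ vanishes within an interval $\Delta y\le\beta_i(\Lambda-m)$. The zero is simple. It is also unique, because Eq.~(\ref{rate}) forbids a return to $\beta=0$ from below.

This is our main result: \emph{a gas that starts at any positive temperature crosses the phantom divide exactly once, from below, and it does so at the instant at which its temperature becomes negative.} We label this instant by a subscript $*$.

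The final state follows from $d(\rho/n)/dy=-P/n>0$. The energy per particle $\rho/n$ increases to a limit no larger than $\Lambda-m$. If the limit were smaller, a fixed fraction of the particles would remain at $N\ge N_1$ for some $N_1>0$. There $N|E'|$ has a positive lower bound, so $\rho/n$ would grow without limit, which is impossible. The particles therefore collect at $N=0$, where $NE'$ vanishes. Hence $P/n\to0$ and $w\to0$, and the acceleration caused by the gas is transient.

The slope at the crossing can be found in closed form. At $\beta=0$ every state has the same occupation $\nu_*$. Writing $\langle\cdot\rangle$ for the average over $[0,N_c]$, we have $\rho_*=\nu_*N_c\langle E\rangle$, $\int NE|E'|\,dN=N_c\langle E^2\rangle/2$, and
\begin{equation}
\frac{d\beta}{dy}\Big|_*=-\frac{\langle E\rangle}{(1-\nu_*)(\langle E^2\rangle-\langle E\rangle^2)} .
\end{equation}
When we differentiate Eq.~(\ref{key}) and divide by $\rho_*$, the occupation drops out:
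\begin{equation}\label{slope}
\frac{dw}{d\ln a}\Big|_*=\frac32\,\frac{\langle E^2\rangle}{\langle E^2\rangle-\langle E\rangle^2}>\frac32 .
\end{equation}
The constant $3/2$ is optimal. For Eq.~(\ref{disp}) with $w_f\le-1$ and $N_c\to\infty$, $\int E\,dN$ grows at most logarithmically and $\int E^2dN$ has a positive limit, so $\langle E\rangle^2/\langle E^2\rangle\to0$.

\subsection{Nondegenerate gas}

In the Maxwell-Boltzmann limit $f=e^{-\eta+bE}$, with $b=-\beta$, and the preceding subsection applies with $W=f$. Define
\begin{equation}
Y(b)=\int(e^{bE}-1)\,dN .
\end{equation}
With subscripts denoting derivatives, $n=e^{-\eta}(N_c+Y)$ and $\rho=e^{-\eta}Y_b$. An integration by parts gives $P=-e^{-\eta}Y/b$. Using $d(\rho/n)/dy=-P/n$, we reduce the evolution to a quadrature:
\begin{equation}\label{quad}
w=-\frac{Y}{bY_b},\qquad
\frac{dy}{db}=\frac bY\Big(Y_{bb}-\frac{Y_b^2}{N_c+Y}\Big).
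\end{equation}

As an example, take Eq.~(\ref{disp}) with $w_f=-1/\gamma<-1$, and let $N_c\to\infty$ at fixed $\Lambda$ and $N_0$. Then $mN_c\to0$, so that $mn/\rho\to0$. With $\xi=b\Lambda$, we have $Y\to\gamma N_0I(\xi)$, where
\begin{equation}
I(\xi)=\int_0^1\frac{e^{\xi t}-1}{t^{1+\gamma}}\,dt=\sum_{j\ge1}\frac{\xi^j}{j!\,(j-\gamma)} .
\end{equation}
The whole history is given by
\begin{equation}\label{wide}
w=-\frac{I}{\xi I_\xi},\qquad
3\ln\frac a{a_*}=\int_0^\xi\frac{\xi I_{\xi\xi}}{I}\,d\xi .
\end{equation}
For $\xi\to-\infty$ the $j$th derivative of $I$ behaves as $\Gamma(j-\gamma)|\xi|^{\gamma-j}$, which implies $a\to0$ and $w\to w_f$. This solution thus joins a constant phantom equation of state in the far past to $w=0$ in the far future. Its only parameters are $w_f$, $a_*$ and the normalization of $\rho$.

We now return to an arbitrary dispersion relation and bound the transition redshift $z_*$. For $b>0$, let $X=bE$, and let an overbar denote the average with the probability measure $(e^X-1)\,dN/Y$. In terms of the increasing function
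\begin{equation}
\varphi(X)=\frac X{1-e^{-X}},\qquad\varphi(0)=1,
\end{equation}
we have
\begin{equation}
u\equiv-\frac1w=\overline{\varphi(X)}>1,\qquad
\Theta\equiv\frac{b^2Y_{bb}}Y=\overline{X\varphi(X)} .
\end{equation}
Equation~(\ref{quad}) then gives
\begin{equation}\label{two}
\frac{dy}{d\ln b}<\Theta,\qquad \frac{du}{d\ln b}=\Theta-u(u-1).
\end{equation}

The product $X\varphi$ is a convex function of $\varphi$. Indeed, $d(X\varphi)/d\varphi=X+\varphi/\varphi_X$, and $\varphi_X/\varphi=1/X-1/(e^X-1)$ is positive and decreasing, its derivative being $[2\sinh(X/2)]^{-2}-X^{-2}<0$. If we define $x$ by $\varphi(x)=u$, Jensen's inequality yields $\Theta\ge xu$. Direct differentiation shows that $xu-u(u-1)=x\varphi_x>0$, so $u$ increases with $b$. The ratio $\Theta/[\Theta-u(u-1)]$ decreases with $\Theta$, and hence
\begin{equation}
\frac{dy}{du}<\frac{xu}{x\varphi_x},\qquad\text{that is,}\qquad\frac{dy}{dx}<\varphi(x).
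\end{equation}
Integrating from the crossing, where $x=0$, to the present, where $w=w_0>-1$, we find
\begin{equation}\label{zbound}
3\ln(1+z_*)<\int_0^{x_0}\!\frac{x\,dx}{1-e^{-x}},\quad
w_0=-\frac{1-e^{-x_0}}{x_0}.
\end{equation}

This bound is optimal for every $w_0\in(-1,0)$. Let $E$ approach a step, equal to a constant for $N<N_1$ and to zero beyond, and then let $N_c/N_1\to\infty$. The first limit saturates Jensen's inequality. The second removes the term $Y_b^2/(N_c+Y)$ dropped in Eq.~(\ref{two}).

The integral in Eq.~(\ref{zbound}) equals $x_0+x_0^2/4+x_0^3/36-x_0^5/3600+\dots$. It shows that a nondegenerate gas with $z_*>1$, the range considered in Ref.~\cite{FDE2}, must have $w_0>-0.53$.

Table~\ref{tab} evaluates the bound at the central values of the DESI fits to $w=w_0+w_a(1-a)$. The gas crosses in the same direction as those fits, but later. The comparison is only indicative, since the fitted values have sizable errors and depend on the linear parametrization. A proper test requires a fit of Eq.~(\ref{quad}) or (\ref{wide}).

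\begin{table}
\caption{Central values from DESI DR2, microwave background data and three supernova samples \cite{DESI}, the redshift at which the linear fit crosses $w=-1$, and the upper limit (\ref{zbound}) on $z_*$ for the same $w_0$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Sample & $w_0$ & $w_a$ & Linear fit & Limit\\ \hline
Pantheon+ & $-0.838$ & $-0.62$ & $0.35$ & $0.14$\\
DESY5 & $-0.752$ & $-0.86$ & $0.41$ & $0.26$\\
Union3 & $-0.667$ & $-1.09$ & $0.44$ & $0.43$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Pauli blocking}

Degenerate fermions obey Eq.~(\ref{slope}), but they can evade Eq.~(\ref{zbound}) because they cannot pile up at the top of the band. Take Eq.~(\ref{disp}) with $w_f=-1$, that is, $\epsilon=A/(N+N_0)$ with $A=gC/6\pi^2$. Then $NE<A$. Since $f$ is monotonic and lies between $0$ and $1$, Eq.~(\ref{key}) gives $|\rho+P|<A$, and thus $d\rho/dy>-A$. At the crossing, $\rho_*=\nu_*A[\ln(\Lambda/m)-1+m/\Lambda]$. For $z_*>0$ it follows that
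\begin{equation}\label{pauli}
0<1+w_0<\frac1{\nu_*[\ln(\Lambda/m)-1]-3\ln(1+z_*)},
\end{equation}
provided that the denominator is positive. The scenario of Ref.~\cite{FDE2}, an early transition followed by $w=-1$, is recovered as the limit $\nu_*\ln(\Lambda/m)\to\infty$.

Moreover, every pair $z_*>0$, $-1<w_0<0$ that violates Eq.~(\ref{zbound}) is realized by this Fermi gas. Fix $z_*$, and use Eq.~(\ref{pauli}) to choose $\Lambda/m$ so large that $\nu_*=1/2$ gives a present value of $w$ below $w_0$. As $\nu_*\to0$, the equations for $f/\nu_*$ tend smoothly to the nondegenerate ones, and by Eq.~(\ref{zbound}) these give a value above $w_0$. By continuity, some intermediate $\nu_*$ gives $w_0$. In particular, the present value and the crossing redshift of each fit in Table~\ref{tab} can be matched together, although the curve $w(a)$ is different. For $w_f=-1$ the phantom stage is an effective one, due to counting $mn$ as matter.

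\section{Linear perturbations}\label{sec:pert}

In a relativistic barotropic fluid the squared sound speed is $\dot P/\dot\rho$, which diverges at the crossing. Our gas has a preferred frame, so its momentum density is not tied to $\rho+P$. It is a fluid without boost symmetry, in the sense of Ref.~\cite{deBoer}.

In local equilibrium,
\begin{equation}\label{df}
\delta f=W(\lambda_0+\lambda_1\epsilon+\boldsymbol\lambda\cdot\mathbf p),
\end{equation}
which carries no anisotropic stress. For $i,j\in\{0,1\}$ define
\begin{gather}
G_{ij}=\int W\epsilon^{i+j}dN,\qquad J_i=\int W\epsilon^i\,\frac{pv}3\,dN,\nonumber\\
\chi=\int W\,\frac{p^2}3\,dN .
\end{gather}
The matrix $G$ and the number $\chi$ are positive and smooth for all $\beta$. The density perturbations $d_0=\delta n$ and $d_1=\delta(mn+\rho)$ are given by $d=G\lambda$, and $\delta P=J^TG^{-1}d$. The momentum density is $\chi\boldsymbol\lambda$, and the number and energy fluxes are $J_0\boldsymbol\lambda$ and $J_1\boldsymbol\lambda$.

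At short distances the conservation laws read $\dot d=-J\,\nabla\cdot\boldsymbol\lambda$ and $\chi\dot{\boldsymbol\lambda}=-\nabla\delta P$. They describe one nonpropagating mode and sound waves with
\begin{equation}\label{cs}
c_s^2=\frac{J^TG^{-1}J}{\chi},\qquad 0<c_s^2\le\frac13\max v^2 .
\end{equation}
The lower bound holds because $J_0\ne0$. The upper bound follows from Bessel's inequality, $J^TG^{-1}J\le\int W(pv/3)^2dN$. The rescaling $\epsilon(p)\to L^{-3}\epsilon(p/L)$, $p_c\to Lp_c$ at fixed occupation numbers leaves $\rho(a)$ and $mn$ unchanged and divides $v$ by $L^4$. Each of our histories can therefore be realized with subluminal particles and sound.

To include gravity we must specify the preferred frame. We choose the slicing of constant mean curvature, following the method of fixing the gauge before adding matter \cite{Aoki}. With lapse $\alpha$, spatial metric $h_{ab}$, spatial curvature $R$ and traceless extrinsic curvature $\Sigma_{ab}$, the gravitational action is
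\begin{equation}\label{action}
S=M^2\!\int\! dt\,d^3x\sqrt h\,\Big[\frac\alpha2\big(R+\Sigma^2+6H^2\big)+2\dot H\Big].
\end{equation}
Here $\Sigma^2=\Sigma_{ab}\Sigma^{ab}$, and $H(t)$ is a homogeneous variable whose own equation sets $H=\dot a/a$ on the background. This is the theory of Ref.~\cite{VCDM}, Eq.~(3.6), with zero potential and with its multipliers eliminated. It has only the two tensor degrees of freedom, and for ordinary matter it reduces to general relativity in this slicing. A gas particle has the Hamiltonian $\alpha\,\epsilon(\sqrt{h^{ab}p_ap_b})-B^ap_a$, where $B^a$ is the shift. We also include dust of density $\rho_m$.

Varying the lapse, the shift and the conformal factor of $h_{ab}$ gives
\begin{gather}
M^2(R-\Sigma^2+6H^2)=2\rho_{\rm tot},\qquad M^2D_b\Sigma^b{}_a=-\pi_a,\nonumber\\
M^2\Big[\frac\alpha2(R+3\Sigma^2+18H^2)-2D^2\alpha+6\dot H\Big]=-3\alpha P,
\end{gather}
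where $\pi_a$ is the total momentum density. On a flat background these are the Friedmann equations. In particular $-2M^2\dot H=Q+\rho_m$, with $Q=mn+\rho+P$.

For scalar perturbations we write $\alpha=1+\Phi$, $B^a=\partial_aB/a^2$ and $h_{ab}=a^2e^{2\zeta}\delta_{ab}$. The momentum densities of the gas and the dust are $\partial_aq$ and $\rho_m\partial_a\psi$. We use the variables
\begin{equation}
\Delta_0=d_0+3n\zeta,\quad \Delta_1=d_1+3Q\zeta,\quad \Delta_m=\frac{\delta\rho_m}{\rho_m}+3\zeta .
\end{equation}
With $\kappa=k/a$ and $\mathcal D=2M^2(\kappa^2-3\dot H)$, the linearized field equations are solved by
\begin{gather}
\zeta=\frac{\Delta_1+\rho_m\Delta_m}{\mathcal D},\qquad
\Phi=-\frac{2M^2\kappa^2\zeta+3\delta P}{\mathcal D},\nonumber\\
\kappa^2B=-\frac{3(q+\rho_m\psi)}{2M^2}.\label{metric}
\end{gather}
The local rate of volume expansion per unit $t$ is $3H+3\dot\zeta+\kappa^2B$. The number, energy and momentum moments of the Boltzmann equation, together with the dust equations, are then
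\begin{align}
\dot\Delta_0&=\frac{J_0}\chi\kappa^2q-3H\Delta_0-n\kappa^2B,\nonumber\\
\dot\Delta_1&=\frac{J_1}\chi\kappa^2q-3H(d_1+\delta P)+3\dot Q\zeta-Q\kappa^2B,\nonumber\\
\dot q&=-\delta P-3Hq-Q\Phi,\nonumber\\
\dot\Delta_m&=\kappa^2\psi-\kappa^2B,\qquad\dot\psi=-\Phi .\label{pert}
\end{align}
The remaining, traceless, field equation $\dot B+HB+\Phi+\zeta=0$ follows by differentiating the last of Eqs.~(\ref{metric}). Neither $1+w$ nor $\beta$ appears in any denominator.

Consider a compact time interval on which $\dot H<0$. By Eq.~(\ref{sign}), this condition holds automatically from some time before the crossing onward. It holds earlier too whenever $\rho_m+mn>|\rho+P|$. Let $\omega^2=\kappa^2+H_0^2$, $\Delta=(\Delta_0,\Delta_1)$ and
\begin{equation}
U=(\Delta_0,\Delta_1,\omega q,\Delta_m,\omega^2\psi).
\end{equation}
On this interval $\mathcal D/\omega^2$ has a positive lower bound, and $|\dot\omega/\omega|\le H$. By Eq.~(\ref{metric}), $\zeta$, $\Phi$ and $\delta P-J^TG^{-1}\Delta$ are $O(|U|/\omega^2)$, and $\kappa^2B$ is $O(|U|/\omega)$, with constants independent of $k$. Equation~(\ref{pert}) thus takes the form
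\begin{align}
\dot\Delta&=\omega\,\frac J\chi\,(\omega q)+O(|U|),\nonumber\\
\frac d{dt}(\omega q)&=-\omega\,J^TG^{-1}\Delta+O(|U|),\label{principal}
\end{align}
while the derivatives of $\Delta_m$ and $\omega^2\psi$ are $O(|U|)$.

We now use the Hessian of the entropy as a norm, as is standard for conservation laws \cite{FL}:
\begin{equation}
\mathcal E=\frac1n\Big(\Delta^TG^{-1}\Delta+\frac{\omega^2q^2}\chi\Big)+\Delta_m^2+\frac{\omega^4\psi^2}{H_0^2}.
\end{equation}
This form is positive for either sign of $\beta$ and at $\beta=0$, and it is equivalent to $|U|^2$ on our interval. The two terms of order $\omega$ in Eq.~(\ref{principal}) contribute $\pm2\omega^2q\,J^TG^{-1}\Delta/(n\chi)$ to $\dot{\mathcal E}$ and cancel. Hence $|\dot{\mathcal E}|\le K\mathcal E$, and
\begin{equation}\label{stable}
\mathcal E(t_2)\le e^{K|t_2-t_1|}\,\mathcal E(t_1)\qquad\text{for all }k>0,
\end{equation}
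where $K$ depends only on the background. The perturbations have no singularity at the crossing and no gradient instability on either side of it.

The estimate is linear and classical. Like any medium with an inverted population, the gas at NAT would give up energy to ordinary matter in thermal contact with it. We have assumed that the two are coupled only through gravity.

\section{Conclusions}\label{sec:con}

We have shown that the phantom and NAT regimes of FDE belong to a single evolution. The redshift of the momenta drives the gas through infinite temperature in a finite time, with conserved particle number and finite pressure. The process is necessarily irreversible, which is why adiabatic treatments could not describe it. It occurs exactly when the DE crosses from $w<-1$ to $w>-1$, and linear perturbations remain regular through it on all scales.

The transition redshift is therefore an observable, namely the redshift at which the DE density peaks. The slope there must exceed $3/2$, whatever the dispersion relation and the chemical potential, so a measured slope below this value would exclude the whole class of models. A violation of Eq.~(\ref{zbound}) would exclude the nondegenerate gas while leaving degenerate fermions possible. A likelihood analysis of these histories and a field theory for the interactions within the band remain open problems.

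\end{document}
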